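# Non-nuclear C\*-algebras with the Mackey Borel structure of the CAR algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectrum of the reduced C\*-algebra of a non-abelian free group of finite rank is Borel isomorphic to the spectrum of the CAR algebra. The same holds for the C\*-algebra of a finite free semicircular system and for a simple separable C\*-algebra which is not exact. Hence the Mackey Borel structure detects neither nuclearity nor exactness. This gives a negative answer to the universal form of a question of Phillips.

## 0. Introduction

Let $\mathfrak A$ be a separable unital C\*-algebra and let $P(\mathfrak A)$ be the Polish space of its pure states. Write $\phi\sim_{\mathfrak A}\psi$ if the GNS representations of $\phi$ and $\psi$ are unitarily equivalent. The quotient of $P(\mathfrak A)$ by this relation is the spectrum $\widehat{\mathfrak A}$, and the quotient Borel structure is the Mackey Borel structure. We call two spectra *Borel isomorphic* if there is a bijection between them which, together with its inverse, is induced by a Borel map of pure states.

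By Glimm's theorem [Gl], $\widehat{\mathfrak A}$ is standard if and only if $\mathfrak A$ is of type I. The simplest non-standard spectrum is that of the CAR algebra $M_{2^\infty}$. Dixmier asked in 1967 whether all non-standard spectra of simple algebras are the same. Phillips asked whether the complexity of the spectrum of a simple algebra grows on passing from nuclear algebras to exact ones, and from exact algebras to non-exact ones (see [Fa, §2]). We show that it need not grow at either step.

**Main Result (see Theorems 4.2, 5.1 and 6.2).** *Let $2\le d<\infty$. The spectrum of each of the following C\*-algebras is Borel isomorphic to the spectrum of $M_{2^\infty}$:*

*(i) the algebra $\mathcal S_d$ generated by $d$ free semicircular elements;*

*(ii) the reduced algebra $C^*_r(\mathbb F_d)$ of the free group;*

*(iii) a certain simple separable unital algebra $\mathfrak B$ which is not exact.*

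The algebras in (i) and (ii) are simple, exact and non-nuclear. By (ii), the tempered dual of $\mathbb F_d$ is Borel isomorphic to the unitary dual of every countable amenable group that is not virtually abelian, for instance the Grigorchuk group.

The problem has the following history. Elliott [El] proved that the non-standard spectra of simple AF algebras are all isomorphic. Thomas [Th] proved the analogue for amenable groups and asked whether non-amenable groups have strictly more complicated duals (see also [ToTö]). Recently Lupini [Lu] showed that all separable nuclear algebras not of type I have Borel isomorphic spectra. He also found a simple exact algebra whose spectrum does not Borel reduce to that of $M_{2^\infty}$. Thus non-nuclearity *can* raise the complexity. What remained was whether it *must* do so, that is, whether the spectrum characterizes nuclearity. We know of no earlier non-nuclear algebra with the spectrum of $M_{2^\infty}$.

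By (iii), a simple non-exact algebra can even have a strictly simpler spectrum than a simple exact one. By (ii), the tempered version of Thomas's question has a negative answer. We do not settle his question for full unitary duals. We also note that it matters that our isomorphisms are induced by Borel maps: under the continuum hypothesis all non-standard spectra are isomorphic as abstract measurable spaces [Lu].

One step of our proof resembles an argument of Danilenko and Dudko [DaDu, §6]. They consider a branch group and a measure on the boundary of a rooted tree which is singular to the Haar measure. A vector that is fixed by a rigid stabilizer but has the wrong support would produce an absolutely continuous invariant measure, and singularity forbids this. Hence the Koopman representation remembers the multiplication operators, and its unitary equivalence class can be read off on the boundary.

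Singularity plays a similar role for the adjacency operators of a rooted tree, with the trace in place of the Haar measure (Lemmas 3.1 and 3.2). Here *every* irreducible representation is singular, so the entire spectrum can be moved to the boundary. The algebra of the boundary is a Cuntz algebra, which is nuclear.

Two new difficulties appear. First, the boundary may be recovered in two ways. The three possibilities of Theorem 3.4 are modelled on those that Kuhn and Steger [KuSt] proposed for boundary realizations of free groups; see [HeKuSt] for results under a finite trace condition. Second, two inequivalent representations may share one representation of the Cuntz algebra. We separate them by a sign, which we record in a reversible quantum Markov chain.

The paper is arranged as follows. Section 1 collects the facts on Borel reducibility that we use. Section 2 is devoted to recurrent quantum Markov chains. In Section 3 we describe the extensions of pure states from $\mathcal S_d$ to the Cuntz algebra. Parts (i), (ii) and (iii) of the Main Result are proved in Sections 4, 5 and 6 respectively.

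## 1. Borel structures on spectra

Hilbert spaces are separable, and inner products are linear in the first variable. Tensor products of C\*-algebras are minimal. For nuclearity and exactness we refer to [BrOz].

### 1.1. Borel reducibility

Write $\widehat{\mathfrak A}\le\widehat{\mathfrak B}$ if there is a Borel map $f:P(\mathfrak A)\to P(\mathfrak B)$ such that $\phi\sim_{\mathfrak A}\psi\iff f(\phi)\sim_{\mathfrak B}f(\psi)$. We use three known facts about separable unital algebras.

(a) If $\mathfrak A$ is not of type I then $\widehat{M_{2^\infty}}\le\widehat{\mathfrak A}$ ([Gl]; see [Fa, §1]).

(b) If $\mathfrak A$ is nuclear then $\widehat{\mathfrak A}\le\widehat{M_{2^\infty}}$ [Lu]. This also follows from Kirchberg's theorem [Ki] that $\mathfrak A$ is unitally completely isometric to $M_{2^\infty}/(L+L^*)$ for a closed left ideal $L$. Indeed, $\mathfrak A^{**}$ is then a corner of $M_{2^\infty}^{**}$, so composition with the quotient map is a reduction.

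(c) If $\widehat{\mathfrak A}\le\widehat{\mathfrak B}\le\widehat{\mathfrak A}$ then the two spectra are Borel isomorphic. This is the Schröder–Bernstein theorem for Borel orbit equivalence relations of Polish groups [KeMa, §3]. It applies because $\sim_{\mathfrak A}$ is $F_\sigma$ and is induced by the unitary group of $\mathfrak A$ [Fa].

Algebras of type I are nuclear, so these facts give the following.

**Claim 1.1.** *If $\mathfrak A$ is not nuclear and $\widehat{\mathfrak A}\le\widehat{\mathfrak N}$ for a separable unital nuclear $\mathfrak N$, then $\widehat{\mathfrak A}$ is Borel isomorphic to $\widehat{M_{2^\infty}}$.*

### 1.2. Borel fields

The GNS triples $(H_\phi,\pi_\phi,\xi_\phi)$ form a Borel field over the state space. We use the following standard permanence properties.

- Borel fields of operators are closed under algebraic operations, adjoints, and bounded Borel functional calculus of normal operators.
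- The closed span of countably many Borel vector fields is a Borel field of subspaces.
- A Borel field of nonzero subspaces contains a Borel field of unit vectors.

In particular, a Borel field of irreducible representations of $\mathfrak B$ yields, by taking vector states, a Borel map into $P(\mathfrak B)$.

## 2. Recurrent quantum Markov chains

### 2.1. Transient vectors

For a vector $w$, let $ww^*$ be the operator $u\mapsto\langle u,w\rangle w$.

**Definition 2.1.** A *chain* on $\mathcal H$ is a finite tuple $A=(A_i)$ of operators with $\sum_iA_i^*A_i=1$. Put
$$\Phi(X):=\sum_iA_i^*XA_i,\qquad \Phi_*(X):=\sum_iA_iXA_i^*.$$
We call $\Phi$ the *Markov operator* of $A$.

(i) A vector $w$ is *transient* if the partial sums of $\sum_{n\ge0}\Phi^n(ww^*)$ are bounded. The closed span of the transient vectors is denoted by $\mathcal T$.

(ii) $A$ is *Liouville* if every bounded fixed point of $\Phi$ is scalar.

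(iii) $A$ is *recurrent* if $\sum_n\langle\Phi^n(ww^*)v,v\rangle=\infty$ for all nonzero $v,w$.

(iv) A bounded operator $\rho\ge0$ is *stationary* if $\Phi_*(\rho)=\rho$. It need not be of trace class.

The next two statements adapt the potential theory of Fagnola and Rebolledo [FaRe].

**Claim 2.2.** *(i) If $X\ge0$, $\Phi(X)\le X$ and $\Phi^n(X)\to0$ weakly, then $X$ vanishes on $\mathcal T^\perp$.*

*(ii) If $\mathcal T=0$ then every fixed point of $\Phi$ commutes with all $A_i$ and $A_i^*$.*

*Proof.* Suppose that $Y\ge0$ and the partial sums of $\sum_n\Phi^n(Y)$ are bounded. Every $w$ in the range of $Y^{1/2}$ satisfies $ww^*\le cY$ for some $c$, so it is transient. Hence $Y$ vanishes on $\mathcal T^\perp$.

For (i), apply this to each term of $X=\sum_m\Phi^m(X-\Phi(X))$. For (ii), let $\Phi(X)=X$ and apply it to
$$\Phi(X^*X)-X^*X=\sum_i(XA_i-A_iX)^*(XA_i-A_iX).$$
Thus $X$ commutes with each $A_i$, and so does the fixed point $X^*$. ∎

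**Lemma 2.3.** *Let $A$ be Liouville, and let $\rho\ne0$ be stationary and vanish on $\mathcal T$. Then the closure $\mathcal K$ of the range of $\rho$ equals $\mathcal T^\perp$. It is invariant under each $A_i$, and the chain $A|_{\mathcal K}$ is Liouville and recurrent.*

*Proof.* Invariance follows from $A_i\rho A_i^*\le\rho$. Clearly $\mathcal K\subset\mathcal T^\perp$. Let $Q$ be the projection onto $\mathcal K$. The positive contraction $\Phi(1-Q)$ vanishes on $\mathcal K$, so $\Phi(1-Q)\le1-Q$. The limit of $\Phi^n(1-Q)$ is a scalar vanishing on $\mathcal K$, so it is $0$. Claim 2.2(i) gives $\mathcal T^\perp\subset\mathcal K$.

The $n$-th power of the Markov operator of $A|_{\mathcal K}$ is $X\mapsto Q\Phi^n(X)Q$. So a fixed point $X$ of this operator is the compression of any weak cluster point of the Cesàro averages of $\Phi^n(X)$. Such a cluster point is fixed by $\Phi$, hence scalar.

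Finally, let $v,w\in\mathcal K$, $v\neq0$, and suppose that $\sum_n\langle\Phi^n(ww^*)v,v\rangle<\infty$. Put $Y_N:=\sum_{n<N}\Phi^n(ww^*)$ and $f(t):=t/(1+t)$. The function $f$ is operator monotone and operator concave. So $f(Y_N)$ increases to some $X\le1$, and Jensen's inequality [Ch] gives $\Phi^m(f(Y_N))\le f(\Phi^m(Y_N))$. It follows that $\Phi(X)\le X$ and
$$\langle\Phi^m(X)v,v\rangle\le\sum_{n\ge m}\langle\Phi^n(ww^*)v,v\rangle\to0.$$
Hence the scalar $\lim_m\Phi^m(X)$ is $0$, and $Xw=0$ by Claim 2.2(i). As $X\ge f(ww^*)$, we get $w=0$. ∎

### 2.2. Uniqueness of the stationary operator

Let $\rho$ be stationary and injective. Then $\sum_i\|\rho^{1/2}A_i^*u\|^2=\|\rho^{1/2}u\|^2$ for all $u$, and $\rho^{1/2}$ has dense range. Therefore the formula
$$\check A_i\rho^{1/2}=\rho^{1/2}A_i^*\tag{2-1}$$
defines a chain $\check A$, the *time reversal* of $A$.

For classical chains the following theorem is due to Derman [De]. The passage from resolvents to imaginary powers in its proof is borrowed from Petz's work on sufficiency [Pe].

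**Theorem 2.4.** *Any two injective stationary operators of a recurrent Liouville chain are proportional.*

*Proof.* Fix a unit vector $v$. For $1/2\le r<1$, put
$$G=G_r:=\sum_{n\ge0}r^n\Phi_*^n(vv^*).$$
Then $\operatorname{tr}G=(1-r)^{-1}$ and $r\Phi_*(G)\le G$. By recurrence, $G$ is injective and $\langle G_rw,w\rangle\to\infty$ as $r\to1$ for each $w\ne0$. The operators $(1+G_r)^{-1}$ decrease to some $Z$, and $Z^{1/2}(1+G_r)Z^{1/2}\le1$ for all $r$. Hence $Z=0$, that is,
$$(1+G_r)^{-1}\to0\quad\text{strongly as }r\to1.\tag{2-2}$$
Let $\rho$ be stationary and injective, with $\|\rho\|\le1$.

*Step 1: an energy estimate.* As in (2-1), there are operators $W_i$ with $W_iG^{1/2}=r^{1/2}G^{1/2}A_i^*$ and $\sum_iW_i^*W_i\le1$. Let $(e_k)$ be an orthonormal basis with $Ge_k=t_ke_k$. For $\lambda>0$, put $x_k:=\lambda\rho(t_k+\lambda\rho)^{-1}$ and
$$Y:=\sum_kt_k^{1/2}e_ke_k^*\,x_k,\qquad B=B_\lambda:=\sum_ke_ke_k^*\,(1-x_k)\rho^{1/2}.$$
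These operators are Hilbert–Schmidt, with $\|Y\|_2^2\le\operatorname{tr}G$ and $\|B\|_2^2\le\operatorname{tr}G/(4\lambda)$. Moreover $G^{1/2}Y=\lambda B\rho^{1/2}=:C$.

If $Y'$ and $B'$ are Hilbert–Schmidt and $G^{1/2}Y'=B'\rho^{1/2}=:C'$, then
$$\operatorname{tr}(Y'Y^*)+\operatorname{tr}(B'B^*)=\sum_k\langle C'x_ke_k,e_k\rangle+\sum_k\langle C'(1-x_k)e_k,e_k\rangle=\operatorname{tr}C'.$$
Apply this to the pair $(Y,\lambda B)$, for which $C'=C$, and to the pair
$$Y':=r^{-1/2}\sum_iW_i^*YA_i^*,\qquad B':=\lambda\sum_iA_iB\check A_i,$$
for which $C'=\Phi_*(C)$. Since $\Phi_*$ preserves the trace,
$$\lambda\|B\|_2^2-\operatorname{tr}(B'B^*)=\operatorname{tr}(Y'Y^*)-\|Y\|_2^2.$$
The real part of the left-hand side is $\frac\lambda2\sum_i\|A_iB-B\check A_i^*\|_2^2$. By the Cauchy–Schwarz inequality,
$$|\operatorname{tr}(Y'Y^*)|\le r^{-1/2}\Big(\sum_i\|W_iY\|_2^2\Big)^{1/2}\Big(\sum_i\|YA_i^*\|_2^2\Big)^{1/2}\le r^{-1/2}\|Y\|_2^2.$$
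As $(r^{-1/2}-1)/(1-r)\le1$, we obtain
$$\|A_iB_\lambda-B_\lambda\check A_i^*\|\le\sqrt{2/\lambda}.\tag{2-3}$$

We also have
$$B_\lambda=\frac G{G+\lambda}\rho^{1/2}+\int_0^1\frac{\lambda G}{(G+\lambda u)^2}\,1_{[0,u]}(\rho)\rho^{1/2}\,du,$$
as one checks by multiplying on the left by $e_ke_k^*$. The integrand has norm at most $(4\sqrt u)^{-1}$. Hence
$$\|B_\lambda\|\le3/2.\tag{2-4}$$

*Step 2: imaginary powers.* For $\operatorname{Re}z=1/4$, the identity $\int_0^\infty\lambda^{z-1}t(t+\lambda x)^{-1}d\lambda=\frac{\pi}{\sin\pi z}(t/x)^z$ gives
$$G^z\rho^{1/2-z}=\frac{\sin\pi z}\pi\int_0^\infty\lambda^{z-1}B_\lambda\,d\lambda.\tag{2-5}$$
On the same line, $|(1+t)^z-t^z|\le4|z|$ for all $t>0$.

Fix an index $j$ and a unit vector $w$, and put
$$F_r(z):=A_j(1+G_r)^z\rho^{1/2-z}w-(1+G_r)^z\rho^{1/2-z}\check A_j^*w.$$
For each $r$, this function is holomorphic and bounded in the strip $-1\le\operatorname{Re}z\le1/4$.

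- On the right edge, (2-3)–(2-5) give $\|F_r(z)\|\le ce^{\pi|\operatorname{Im}z|}$ with $c$ independent of $r$.
- On the left edge, $\|F_r(z)\|\le2$, and $F_r\to0$ uniformly on compact sets by (2-2).

The three lines theorem, applied to $e^{z^2}F_r(z)$, shows that $F_r(is)\to0$ as $r\to1$ for every real $s$.

Let $u_r:=(1+G_r)^{is}\rho^{-is}$. This operator is unitary, and $F_r(is)=(A_ju_r-u_rA_j)\rho^{1/2}w$ by (2-1). Since $\rho^{1/2}$ has dense range, $A_ju_r-u_rA_j\to0$ strongly.

*Step 3.* Let $\rho'\le1$ be another injective stationary operator, and define $u_r'$ from $\rho'$ and the same $G_r$. Then $V:=u_r'^*u_r=\rho'^{\,is}\rho^{-is}$ does not depend on $r$. For all $w,w'$,
$$\langle Vw,w'\rangle=\sum_j\langle A_ju_rw,A_ju_r'w'\rangle\longrightarrow\sum_j\langle VA_jw,A_jw'\rangle.$$
Thus $\Phi(V)=V$, and $V$ is a scalar $c(s)$. The relation $\rho'^{\,is}=c(s)\rho^{is}$ shows that $c$ is a continuous character of $\mathbb R$. So $c(s)=a^{is}$ for some $a>0$, and $\rho'=a\rho$. ∎

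### 2.3. Symmetrization

The next statement is a noncommutative form of a comparison due to Baldi, Lohoué and Peyrière [BaLoPe].

**Proposition 2.5.** *Let $A$ be recurrent and let $\rho$ be stationary and injective. Then the chain $2^{-1/2}(A,\check A)$ has no nonzero transient vectors.*

*Proof.* Let $\check\Phi$ be the Markov operator of $\check A$, and put $\Psi:=\frac12(\Phi+\check\Phi)$. Regard $\Phi$ as a bounded operator on the Hilbert–Schmidt class, with adjoint $\Phi_*$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $\rho$.

The Kadison–Schwarz inequality and stationarity give $\|\Phi(X)\rho^{1/2}\|_2\le\|X\rho^{1/2}\|_2$, and similarly on the other side. That is, $\Phi_*\mathsf R\Phi\le\mathsf R$ and $\Phi_*\mathsf L\Phi\le\mathsf L$. The operator geometric mean $\#$ is monotone and satisfies $T^*(P\#Q)T\le(T^*PT)\#(T^*QT)$ [KuAn]. Since $\mathsf L\#\mathsf R=\mathsf L^{1/2}\mathsf R^{1/2}$, it follows that $\Phi$ is a contraction for the inner product
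$$(X,Y):=\operatorname{tr}(Y^*\rho^{1/2}X\rho^{1/2}).$$
By (2-1), its adjoint for this inner product is $\check\Phi$.

Work in the completion. For $0<r<1$, put $H:=1-r\Psi$ and $Y:=(1-r\Phi)^{-1}X$. Then
$$(HY,Y)=\operatorname{Re}(Y,X)\le(HY,Y)^{1/2}(H^{-1}X,X)^{1/2},$$
so $\operatorname{Re}(Y,X)\le(H^{-1}X,X)$. For $X=ww^*$ and $v=\rho^{1/2}w$ this reads
$$\sum_nr^n\langle\Phi^n(ww^*)v,v\rangle\le\sum_nr^n\langle\Psi^n(ww^*)v,v\rangle.$$
If $w\ne0$, the left-hand side tends to infinity as $r\to1$. ∎

### 2.4. Cuntz dilations

A *Cuntz family* is a tuple $S=(S_1,\dots,S_n)$, $n\ge2$, of isometries with $\sum_iS_iS_i^*=1$. Equivalently, it is a representation of the nuclear algebra $\mathcal O_n$ [Cu]. For a word $g=i_1\dots i_m$, put $S_g:=S_{i_1}\cdots S_{i_m}$ and $\tilde g:=i_m\dots i_1$.

By [Po], every chain $(A_1,\dots,A_n)$ on $\mathcal K$ has a *dilation*. This is a Cuntz family $S$ on a space $\mathcal H\supset\mathcal K$ such that $S_i^*|_{\mathcal K}=A_i$ and the subspaces $S_g\mathcal K$ span a dense subspace of $\mathcal H$. The following is well known (see [BrJoKiWe]).

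**Claim 2.6.** *(i) A unitary that intertwines two chains extends to a unitary that intertwines their dilations.*

*(ii) Compression to $\mathcal K$ maps the commutant of $\{S_i,S_i^*\}$ injectively into the fixed points of $\Phi$.*

*Proof.* (i) The chain determines $\langle S_gu,S_hv\rangle$ for all $u,v\in\mathcal K$.

(ii) Let $Q$ be the projection onto $\mathcal K$. If $Y$ is in the commutant then $Y=\sum_iS_iYS_i^*$, so $QYQ$ is fixed by $\Phi$. The projections $Q_m:=\sum_{|g|=m}S_gQS_g^*$ increase to $1$, and $Q_mYQ_m=\sum_{|g|=m}S_gQYQS_g^*$. So $QYQ$ determines $Y$. ∎

## 3. Singular representations of the semicircular algebra

### 3.1. The algebra of a rooted tree

Fix $d\ge2$. The finite words in $\{1,\dots,d\}$ are the vertices of a rooted tree. Let $\mathcal F$ be the $\ell^2$-space of this set, with basis $(\delta_g)$ and root vector $\Omega=\delta_\emptyset$. Put $L_i\delta_g:=\delta_{ig}$ and
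$$s_i:=L_i+L_i^*,\qquad\mathcal S=\mathcal S_d:=C^*(1,s_1,\dots,s_d),\qquad\tau(a):=\langle a\Omega,\Omega\rangle.$$
Then $\tau$ is a faithful trace, the $s_i$ are free and semicircular, and $\mathcal S''$ is the free group factor $L(\mathbb F_d)$ [VoDyNi]. In particular $\mathcal S$ is not nuclear. It is simple, and $\tau$ is its only tracial state [Av].

The quotient of $C^*(L_1,\dots,L_d)$ by the compact operators is $\mathcal O_d$. By simplicity this embeds $\mathcal S$ into $\mathcal O_d$, so $\mathcal S$ is exact. Every Cuntz family $S$ of length $d$ therefore defines a representation $\pi_S:s_i\mapsto S_i+S_i^*$ of $\mathcal S$. The projections $S_gS_g^*$ play the role of multiplication by the indicators of cylinders in the boundary of the tree.

For $g=i_1\dots i_m$, consider the Wick product
$$U_g:=\sum_{a=0}^mL_{i_1}\cdots L_{i_a}L_{i_{a+1}}^*\cdots L_{i_m}^*.\tag{3-1}$$
We have $U_\emptyset=1$, $U_i=s_i$, and $s_iU_g=U_{ig}+\delta_{i,i_1}U_{i_2\dots i_m}$ for $m\ge1$. So the $U_g$ span the polynomials in $s_1,\dots,s_d$. Also
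$$U_g\Omega=\delta_g,\qquad U_g^*=U_{\tilde g},\qquad U_{gj}=U_gL_j^*+L_{gj}.\tag{3-2}$$
We keep the symbol $U_g$ for the image of $U_g$ in any representation.

### 3.2. Singularity

Let $\pi$ be a representation of $\mathcal S$ on $\mathcal H$. A vector $z$ is *absolutely continuous* if the functional $a\mapsto\langle\pi(a)z,z\rangle$ extends normally to $\mathcal S''$. Such vectors form a closed invariant subspace $\mathcal H_{ac}$, which is a normal $\mathcal S''$-module. We call $\pi$ *singular* if $\mathcal H_{ac}=0$. A Cuntz family $S$ is singular if $\pi_S$ is.

A II$_1$ factor has no normal irreducible representations. Hence *every irreducible representation of $\mathcal S$ is singular*.

A family of vectors $(b_g)$ is *Bessel* if $\sum_g|\langle b_g,u\rangle|^2<\infty$ for all $u$. The identity in the next proof is a relative of the Cotlar identity of Mei and Ricard [MeRi].

**Lemma 3.1.** *Let $S$ be a Cuntz family on $\mathcal H$.*

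*(i) Let $y,y'\in\mathcal H$ and $1\le j\le d$. If the family $b_g:=U_{gj}y-U_gy'$ is Bessel, then $z:=S_j^*y-y'$ is absolutely continuous.*

*(ii) The subspace $\mathcal H_{ac}$ reduces $S$.*

*Proof.* (i) By (3-2), $b_g=S_{gj}y+U_gz$. Hence $S_jb_g-b_{jg}=S_jU_gz-U_{jg}z$. Take the inner product with $y$ and use $S_j^*y=z+y'$. This gives
$$\langle U_gz,z\rangle=\langle b_g,S_j^*y\rangle-\langle b_{jg},y\rangle+\langle z,b_{\tilde g}\rangle.$$
The right-hand side is square summable in $g$. So there is $\zeta\in\mathcal F$ with $\langle U_gz,z\rangle=\langle U_g\Omega,\zeta\rangle$ for all $g$. Then $\langle\pi_S(a)z,z\rangle=\langle a\Omega,\zeta\rangle$ for all $a\in\mathcal S$, and this functional is normal.

(ii) The vectors $y$ satisfying $\|\pi_S(a)y\|\le c_y\|a\Omega\|$ for all $a$ are dense in the normal module $\mathcal H_{ac}$. For such $y$ the family $(U_gy)$ is Bessel. By (i) with $y'=0$, we get $S_j^*y\in\mathcal H_{ac}$. So $\mathcal H_{ac}$ is invariant under $S_j^*$, and hence under $S_j=\pi_S(s_j)-S_j^*$. ∎

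For Cuntz families $S'$ and $S$, denote by $\operatorname{Hom}_{\mathcal S}(S',S)\supset\operatorname{Hom}_{\mathcal O}(S',S)$ the spaces of intertwiners for $\mathcal S$ and for $\mathcal O_d$. For $k\in\operatorname{Hom}_{\mathcal S}(S',S)$, put
$$R_k:=k-\sum_iS_ikS_i'^*.$$
Then $S_i^*R_k=S_i^*k-kS_i'^*$ and $R_kS_i'=kS_i'-S_ik$. Thus $R_k=0$ if and only if $k\in\operatorname{Hom}_{\mathcal O}(S',S)$. Since $k$ intertwines $S_i'+S_i'^*$ with $S_i+S_i^*$, we also get
$$S_i^*R_k=R_kS_i'.\tag{3-3}$$
Clearly $R_{k^*}=R_k^*$, and $R_{kc}=R_kc$ for every $\mathcal O_d$-intertwiner $c$.

The tuple $S^*=(S_i^*)$ is a chain. Its fixed points commute with $S_i$ and $S_i^*$, so it is Liouville whenever $S$ is irreducible.

**Lemma 3.2.** *Let $k\in\operatorname{Hom}_{\mathcal S}(S',S)$ with $S'$ singular. Then $R_kR_k^*$ is stationary for the chain $S^*$ and vanishes on its transient vectors.*

*Proof.* Stationarity follows from (3-3) and $\sum_iS_i'S_i'^*=1$. Let $w$ be transient, so that $(S_gw)$ is Bessel. Put $y:=k^*w$ and $y':=k^*S_j^*w$. By (3-2), $U_{gj}y-U_gy'=k^*S_{gj}w$, and this family is Bessel. Lemma 3.1(i) and the singularity of $S'$ give $S_j'^*k^*w=k^*S_j^*w$. Multiply by $S_j'$ and sum over $j$ to obtain $R_k^*w=0$. ∎

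**Proposition 3.3.** *Let $S,S',S''$ be irreducible singular Cuntz families. Let $k\in\operatorname{Hom}_{\mathcal S}(S',S)$ and $l\in\operatorname{Hom}_{\mathcal S}(S'',S)$, and suppose that neither is an $\mathcal O_d$-intertwiner. Then there is a nonzero $c\in\operatorname{Hom}_{\mathcal O}(S',S'')$ such that $k-lc\in\operatorname{Hom}_{\mathcal O}(S',S)$.*

*Proof.* By Lemmas 3.2 and 2.3, the nonzero operators $R_kR_k^*$ and $R_lR_l^*$ have the same support, and the restriction of $S^*$ to it is recurrent and Liouville. By Theorem 2.4 they are proportional. Polar decomposition gives a bounded $X$ with $R_k=R_lX$. By (3-3),
$$R_k=\sum_iS_i^*R_kS_i'^*=R_l\sum_iS_i''XS_i'^*.$$
Iterate the map $X\mapsto\sum_iS_i''XS_i'^*$ and take a weak cluster point $c$ of the Cesàro averages. Then $R_k=R_lc$ and $c=\sum_iS_i''cS_i'^*$. So $c$ is a nonzero $\mathcal O_d$-intertwiner and $R_{k-lc}=0$. ∎

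### 3.3. Extensions of pure states

Let $\pi$ be an irreducible representation of $\mathcal S$ on $H$. A *realization* of $\pi$ is a pair $(S,V)$, where $S$ is an irreducible Cuntz family and $V$ is an isometry intertwining $\pi$ with $\pi_S$. We identify two realizations if a unitary $\mathcal O_d$-intertwiner carries one isometry to the other.

Let $\xi\in H$ be a unit vector and $\phi$ its state. The state extensions of $\phi$ to $\mathcal O_d$ form a nonempty closed face $\mathcal E(\phi)$ of the state space. Its extreme points are pure states. By the GNS construction they correspond bijectively to the realizations of $\pi$, the pair $(S,V)$ giving the vector state of $V\xi$.

**Theorem 3.4.** *Exactly one of the following holds.*

*(I) There is a single realization $(S,V)$, and $V$ is unitary.*

*(II) There is a single realization $(S,V)$, the projection $p:=VV^*$ differs from $1$, and $\pi_S(\mathcal S)'=\mathbb Cp+\mathbb C(1-p)$.*

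*(III) There are exactly two realizations. Both isometries are unitary, and the two Cuntz families are inequivalent.*

*Proof.* In any realization, the range of $V$ is orthogonal to $\mathcal H_{ac}$. So $S$ is singular by Lemma 3.1(ii) and irreducibility.

Suppose that some realization has $p=VV^*\ne1$. Then $p$ is not an $\mathcal O_d$-intertwiner. Proposition 3.3 with $S'=S''=S$ and $l=p$ shows that $\pi_S(\mathcal S)'=\mathbb C+\mathbb Cp$. Let $(S',V')$ be another realization. The operator $k:=VV'^*$ is nonzero and not surjective, so it is not an $\mathcal O_d$-intertwiner. By Proposition 3.3 with $l=p$, we may assume that $S'=S$. Now $k=pk$ lies in $\mathbb Cp$, so $V'=k^*V$ is a scalar multiple of $V$. This is case (II).

Otherwise, the realizations can be identified with the Cuntz families $S$ on $H$ such that $\pi_S=\pi$. All $\mathcal S$-intertwiners between them are scalar, so distinct families are inequivalent. Three distinct families would contradict Proposition 3.3 with $k=l=1$. ∎

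## 4. The spectrum of the semicircular algebra

Let $\phi\in P(\mathcal S)$. By Theorem 3.4 and the Krein–Milman theorem, $\mathcal E(\phi)$ is a point or a segment. Let $\bar\phi$ be its midpoint. For self-adjoint $x\in\mathcal O_d$,
$$\bar\phi(x)=\frac12\Big(\max_{\psi\in\mathcal E(\phi)}\psi(x)+\min_{\psi\in\mathcal E(\phi)}\psi(x)\Big).$$
Both terms are semicontinuous in $\phi$ by compactness. So the map $\phi\mapsto\bar\phi$ is Borel.

Let $(\mathcal H,S,\bar\xi)$ be the GNS triple of $\bar\phi$, and let $p$ be the projection onto the closure of $\pi_S(\mathcal S)\bar\xi$.

- In cases (I) and (II), $S$ is the family of the unique realization and $p=VV^*$.
- In case (III), $S=S^1\oplus S^2$ acts on $H_\phi\oplus H_\phi$, and $p$ is the projection onto the diagonal.

In all cases the triple $(\mathcal H,S,p)$ depends, up to unitary equivalence, only on the class of $\phi$.

In case (II) the family $S$ does not distinguish between the inequivalent representations of $\mathcal S$ on $p\mathcal H$ and $(1-p)\mathcal H$. We now add the information that does.

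The self-adjoint operator $R:=R_p$ vanishes exactly in case (I). In the other two cases, let $\mathcal K$ be the closure of its range. By (3-3), $\mathcal K$ is invariant under each $S_i^*$. Put
$$A_i:=S_i^*|_{\mathcal K},\qquad J:=\operatorname{sgn}(R)|_{\mathcal K}.$$
Then $J$ is a self-adjoint unitary, and
$$\mathbf A^\phi:=\Big(\tfrac12A_1,\dots,\tfrac12A_d,\ \tfrac12JA_1J,\dots,\tfrac12JA_dJ,\ \tfrac1{\sqrt2}J\Big)$$
is a chain of length $2d+1$ on $\mathcal K$.

**Lemma 4.1.** *Let $\phi$ and $\phi'$ be pure states of $\mathcal S$ that are not in case (I).*

*(i) The dilation of $\mathbf A^\phi$ is irreducible.*

*(ii) The dilations of $\mathbf A^\phi$ and $\mathbf A^{\phi'}$ are equivalent if and only if $\phi\sim_{\mathcal S}\phi'$.*

*Proof.* In case (II), the chain $A$ is recurrent by Lemmas 3.2 and 2.3. In case (III), $R$ is a nonzero off-diagonal $2\times2$ matrix. Hence $\mathcal K=\mathcal K_1\oplus\mathcal K_2$, where $\mathcal K_1$ and $\mathcal K_2$ are nonzero, invariant under $R^2$, and interchanged by $J$. By the same lemmas, $A$ is the direct sum of two recurrent chains. In both cases $S$ is the dilation of $A$, because $\mathcal K$ meets each irreducible summand of $S$ nontrivially.

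*Step 1: fixed points.* On $\mathcal K$, (3-3) reads $A_iR=RA_i^*$. Since $|R|=JR=RJ$, we get $(JA_iJ)|R|=|R|A_i^*$. By (2-1), $JAJ$ is the time reversal of $A$ with respect to $R^2$. Proposition 2.5, applied to each summand, shows that $2^{-1/2}(A,JAJ)$ has no nonzero transient vectors. Here we use that the components of a transient vector of a direct sum are transient.

The same then holds on $\mathcal K\oplus\mathcal K'$ for the direct sum of the chains built from $\phi$ and $\phi'$. Let $\Psi$ be the Markov operator of this direct sum, and let $\theta$ be conjugation by $J\oplus J'$. Then $\Psi$ commutes with $\theta$, and the Markov operator of $\mathbf A^\phi\oplus\mathbf A^{\phi'}$ is $\frac12(\Psi+\theta)$.

Let $X$ be a fixed point of the latter. Its odd part $X_-:=\frac12(X-\theta(X))$ satisfies $\Psi(X_-)=3X_-$, so $X_-=0$. Thus $\theta(X)=X=\Psi(X)$. By Claim 2.2(ii), $X$ commutes with all entries of $\mathbf A^\phi\oplus\mathbf A^{\phi'}$ and their adjoints.

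*Step 2: irreducibility.* Let $u$ be a unitary on $\mathcal K$ that commutes with $J$ and all $A_i$. By Claim 2.6(i), it extends to a unitary commuting with $S$. In case (II) it is therefore scalar. In case (III) it is scalar on $\mathcal K_1$ and on $\mathcal K_2$, and the two scalars agree because $u$ commutes with $J$. So the entries of $\mathbf A^\phi$ generate an irreducible $*$-algebra. Step 1 and Claim 2.6(ii) now give (i).

*Step 3: equivalence.* If $\phi\sim_{\mathcal S}\phi'$, then the two chains are unitarily equivalent, and so are their dilations.

Conversely, suppose that the dilations are equivalent. By Claim 2.6(ii) and Step 1, some nonzero operator intertwines the two chains and their adjoints. By Step 2, it is a multiple of a unitary $u$. Then $uA_i=A_i'u$ and $uJ=J'u$. Extend $u$ to a unitary intertwining $S$ with $S'$. In particular, $\phi$ and $\phi'$ are in the same case.

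In case (III) we obtain $\pi_\phi\oplus\pi_\phi\cong\pi_{\phi'}\oplus\pi_{\phi'}$, so $\phi\sim_{\mathcal S}\phi'$.

In case (II), Theorem 3.4 shows that $upu^*$ is $p'$ or $1-p'$. The second possibility gives $uRu^*=R_{1-p'}=-R'$, and hence $uJ=-J'u$, a contradiction. So $upu^*=p'$, and $u$ restricts to an equivalence of $\pi_\phi$ with $\pi_{\phi'}$. ∎

**Theorem 4.2.** *We have $\widehat{\mathcal S_d}\le\widehat{\mathfrak N}$, where $\mathfrak N:=\mathcal O_d\oplus\mathcal O_{2d+1}$. Consequently, $\widehat{\mathcal S_d}$ is Borel isomorphic to $\widehat{M_{2^\infty}}$.*

*Proof.* By §1.2, the objects $p$, $R$, $\mathcal K$ and $\mathbf A^\phi$ form Borel fields. In particular, case (I) defines an invariant Borel subset of $P(\mathcal S)$.

On this subset, send $\phi$ to $\bar\phi\in P(\mathcal O_d)$. This is a reduction, because $\pi_\phi$ has a single realization and $\pi_S\cong\pi_\phi$.

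On the complement, choose a Borel field of unit vectors $\eta\in\mathcal K$. Let $T$ be the dilation of $\mathbf A^\phi$, and send $\phi$ to the state of $\mathcal O_{2d+1}$ defined by $T$ and $\eta$. This map is Borel, since
$$\langle T_gT_h^*\eta,\eta\rangle=\langle\mathbf A^\phi_{\tilde h}\eta,\mathbf A^\phi_{\tilde g}\eta\rangle$$
and the elements $T_gT_h^*$ span a dense subspace of $\mathcal O_{2d+1}$. By Lemma 4.1 it is a reduction into $P(\mathcal O_{2d+1})$.

The last assertion follows from Claim 1.1. ∎

## 5. Tempered duals of free groups

**Theorem 5.1.** *We have $\widehat{C_r^*(\mathbb F_d)}\le\widehat{\mathcal S_d}$. Consequently, the spectrum of $C_r^*(\mathbb F_d)$ is Borel isomorphic to $\widehat{M_{2^\infty}}$.*

*Proof.* Let $F:[-2,2]\to[0,1]$ be the distribution function of the semicircle law. It is a homeomorphism. Put
$$\chi(x):=e^{2\pi iF(x)},\qquad f(e^{2\pi it}):=F^{-1}(t)\quad(0\le t<1).$$
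The elements $\chi(s_j)$ are free Haar unitaries for the faithful trace $\tau$. So they generate a copy of $C_r^*(\mathbb F_d)$ in $\mathcal S$.

Let $u_1,\dots,u_d$ be the images of these generators in a representation of $C_r^*(\mathbb F_d)$ on $H$. We claim that $s_j\mapsto f(u_j)$ defines a representation of $\mathcal S$ on $H$.

Suppose first that $1$ is not an eigenvalue of any $u_j$. There is a representation $\pi$ of $\mathcal S$ on a space containing $H$ such that $H$ reduces each $\tilde u_j:=\pi(\chi(s_j))$ and $\tilde u_j|_H=u_j$. Then $H$ is orthogonal to $\ker(\tilde u_j-1)$. On the orthogonal complement of this kernel, $\pi(s_j)=f(\tilde u_j)$. So $\pi(s_j)$ preserves $H$ and restricts to $f(u_j)$, as claimed.

In general, the unitaries $e^{i\varepsilon}u_j$ also define a representation of $C_r^*(\mathbb F_d)$. For all but countably many $\varepsilon$ they do not have the eigenvalue $1$. For such $\varepsilon$ and every polynomial $q$,
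$$\|q(f(e^{i\varepsilon}u_1),\dots,f(e^{i\varepsilon}u_d))\|\le\|q(s_1,\dots,s_d)\|.$$
As $\varepsilon\downarrow0$, we have $f(e^{i\varepsilon}\zeta)\to f(\zeta)$ at every point $\zeta$ of the circle. Hence $f(e^{i\varepsilon}u_j)\to f(u_j)$ strongly, and the inequality passes to the limit. This proves the claim.

Since $u_j=\chi(f(u_j))$, the passage from $(u_j)$ to $(f(u_j))$ does not change the spaces of intertwiners. It is Borel by §1.2, so it gives the required reduction. It remains to apply Theorem 4.2 and Claim 1.1. ∎

## 6. A simple non-exact algebra

### 6.1. A non-exact extension

By the theorem of Haagerup and Thorbjørnsen [HaTh], there are self-adjoint matrices $x_1^{(n)},\dots,x_d^{(n)}\in M_n$ such that
$$\|q(x_1^{(n)},\dots,x_d^{(n)})\|\to\|q(s_1,\dots,s_d)\|$$
for every noncommutative polynomial $q$. Let $\mathfrak E\subset\prod_nM_n$ be the unital C\*-algebra generated by the $d$ sequences $(x_j^{(n)})_n$ and the ideal $I:=\bigoplus_nM_n$. Then $\mathfrak E/I=\mathcal S$.

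An irreducible representation of $\mathfrak E$ either vanishes on $I$ or is equivalent to one of the countably many coordinate representations. Hence
$$\widehat{\mathfrak E}\le\widehat{\mathcal S\oplus C[0,1]}.\tag{6-1}$$

The next lemma is proved by Wassermann's method [Wa].

**Lemma 6.1.** *The algebra $\mathfrak E$ is not exact.*

*Proof.* Let $\omega$ be a weak\* cluster point of the states $a\otimes b^{op}\mapsto\frac1n\operatorname{tr}(a_nb_n)$ on $\mathfrak E\otimes\mathfrak E^{op}$. It vanishes on $I\otimes\mathfrak E^{op}$ and on $\mathfrak E\otimes I^{op}$.

Suppose that $\mathfrak E$, and hence $\mathfrak E^{op}$, is exact. Then $\omega$ descends to $\mathcal S\otimes\mathfrak E^{op}$. Since $\mathcal S$ is exact, it descends further to $\mathcal S\otimes\mathcal S^{op}$. By uniqueness of the trace, $\omega(a\otimes b^{op})=\tau(ab)$.

Transposition in the basis $(\delta_g)$ identifies $\mathcal S^{op}$ with $\mathcal S$, and $(U_g^*)^{op}$ with $U_g$. Therefore
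$$d^m=\sum_{|g|=m}\tau(U_gU_g^*)\le\Big\|\sum_{|g|=m}U_g\otimes U_g\Big\|.$$
Expand both factors by (3-1). The term with indices $a\le b$ equals
$$\Big(\sum_{|h|=a}L_h\otimes L_h\Big)\Big(\sum_{|t|=b-a}L_{\tilde t}^*\otimes L_t\Big)\Big(\sum_{|k|=m-b}L_k\otimes L_k\Big)^*.$$
The three factors have norms $d^{a/2}$, $1$ and $d^{(m-b)/2}$. The terms with $a>b$ are symmetric. So $d^m\le(m+1)^2d^{m/2}$, which is false for large $m$. ∎

### 6.2. Passing to a simple algebra

We use an inductive limit of the kind studied by Dadarlat [Da]. Let $\sigma_1,\sigma_2,\dots$ be a sequence in which each coordinate representation of $\mathfrak E$ occurs infinitely often. Put $D_n:=M_{1+\dim\sigma_n}$. Let $e_n\in D_n$ be a projection of rank one, and regard $\sigma_n$ as a unital map into $(1-e_n)D_n(1-e_n)$. Put
$$\mathfrak B_n:=D_1\otimes\dots\otimes D_{n-1}\otimes\mathfrak E,$$
and embed $\mathfrak B_n$ into $\mathfrak B_{n+1}$ by
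$$x\otimes a\mapsto x\otimes e_n\otimes a+x\otimes\sigma_n(a)\otimes1.$$
Let $\mathfrak B$ be the inductive limit. It contains $\mathfrak B_1=\mathfrak E$ and the UHF algebra $\mathfrak D:=\bigotimes_nD_n$. By construction,
$$e_n\text{ commutes with }\mathfrak B_n,\qquad(1-e_n)\mathfrak B_n\subset D_1\otimes\dots\otimes D_n.\tag{6-2}$$

**Theorem 6.2.** *The algebra $\mathfrak B$ is simple, separable, unital and not exact. Its spectrum is Borel isomorphic to $\widehat{M_{2^\infty}}$.*

*Proof.* Exactness passes to subalgebras, so $\mathfrak B$ is not exact by Lemma 6.1.

A nonzero closed ideal of $\mathfrak B$ contains a nonzero element $b$ of some $\mathfrak B_n$. Choose $m\ge n$ with $(\mathrm{id}\otimes\sigma_m)(b)\ne0$. Then $be_n\cdots e_{m-1}(1-e_m)$ is a nonzero element of the unital matrix subalgebra $D_1\otimes\dots\otimes D_m$. So the ideal contains $1$, and $\mathfrak B$ is simple.

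Let $\pi$ be an irreducible representation of $\mathfrak B$ on $H$. Put
$$q_n:=\lim_{m\to\infty}\pi(e_n\cdots e_m),\qquad f_n:=e_1\cdots e_{n-1},$$
where the limit is strong. By (6-2), the projection $q_n$ commutes with $\pi(\mathfrak B_n)$. Also $q_1=\pi(f_n)q_n$. The conditions $q_1=0$ and $q_1\ne0$ split $P(\mathfrak B)$ into two invariant Borel sets.

Suppose that $q_1=0$. Since $f_n$ generates $\mathfrak B_n$ as an ideal, $q_n=0$ for all $n$. For $b\in\mathfrak B_n$, the elements $b(1-e_n\cdots e_m)$ belong to $\mathfrak D$ by (6-2). They do not depend on $\pi$, and their images converge strongly to $\pi(b)$. Hence representations of this kind have the same intertwiners as their restrictions to $\mathfrak D$. So restriction reduces the first set to $\widehat{\mathfrak D}$.

Suppose that $q_1\ne0$. Let $\pi_0$ be the representation of $\mathfrak E=\mathfrak B_1$ on $q_1H$. For each $b\in\mathfrak B_n$ there is $a\in\mathfrak B_1$, independent of $\pi$, with $f_nbf_n=f_na$. Then $q_1\pi(b)|_{q_1H}=\pi_0(a)$. Since $\pi$ is irreducible, these compressions are weakly dense in the operators on $q_1H$, so $\pi_0$ is irreducible. The same formula shows that a vector state of $\pi_0$ determines the corresponding vector state of $\pi$. Hence the classes of $\pi$ and $\pi_0$ determine each other. By §1.2, this reduces the second set to $\widehat{\mathfrak E}$.

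Together with (6-1) and Theorem 4.2, this reduces $\widehat{\mathfrak B}$ to the spectrum of the nuclear algebra $\mathfrak D\oplus\mathcal O_d\oplus\mathcal O_{2d+1}\oplus C[0,1]$. Claim 1.1 completes the proof. ∎
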